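\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\GG{\mathbb G}
\newcommand\cB{\mathcal B}
\newcommand\cL{\mathcal L}
\newcommand\cV{\mathcal V}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}

\begin{document}
\title{Optimal restarts for random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random walker who may jump back to her starting point whenever she likes can reach any target $z$ in finite expected time. The least such time, $\gamma(z)$, is a Gittins index called the grade. Janson and Peres found its asymptotics for simple random walk on $\Z^d$. We consider an arbitrary irreducible transient random walk $(X_n)$ on a countable group, with hitting probabilities $F(z)$. We show that $\gamma(X_n)F(X_n)$ converges almost surely to a function on the Poisson boundary, and that the limit is finite if and only if there is a non-constant bounded harmonic function. For finitely supported walks we obtain sharp asymptotics along every sequence of targets in three cases: hyperbolic groups, symmetric transient walks on groups of polynomial growth, and walks with drift on $\Z^d$. On a group of polynomial growth, the optimal restarting regions are asymptotically level sets of the Green function only if the group is virtually abelian.
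\end{abstract}

\maketitle

\section{Introduction}

Let $(X_m)$ be an irreducible Markov chain on a countable set $\cV$, with transition operator $P$, and write $\P_x$, $\E_x$ when $X_0=x$. A player runs the chain from $x$ and wants to reach a target $z$. She sees every step, and after any of them she may return to $x$ free of charge. The least expected number of steps that she needs is the \emph{grade} $\gamma(x,z)$. It was introduced by Dumitriu, Tetali and Winkler \cite{DTW}, who showed that it is the index that tells a player with several chains which one to advance.

\begin{remark}\label{R:strategy}
Knowing the grade amounts to knowing how to play. From a state $y$ one should restart if $\gamma(y,z)>\gamma(x,z)$, and go on if $\gamma(y,z)<\gamma(x,z)$; see \cite{DTW} and \cite[Remark 1.1]{JP}.
\end{remark}

Janson and Peres \cite{JP} proved the conjectures of Dumitriu, Tetali and Winkler for simple random walk on $\Z^d$. For $d\ge3$ their result is
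\begin{equation}\label{JP}
\gamma(0,z)=\frac{\omega_d}{p}|z|^d+O(|z|^{d-1}),
\end{equation}
where $\omega_d$ is the volume of the unit ball and $p$ is the escape probability. Their bounds hold for any chain, but they match only if there is a harmonic function whose local variance is nearly a function of its value. We know of no sharp asymptotics for the grade without such a symmetry. Much more is known about restart times that are independent of the path \cite{LSZ,EMS}.

Our aim is to determine the grade for random walks on groups. Let $\Gamma$ be a countable group with identity $e$, and let $\mu$ be a probability measure whose support generates $\Gamma$ as a semigroup. The walk moves from $x$ to $xy$ with probability $\mu(y)$, and starts at $e$ unless we say otherwise. \emph{We always assume that it is transient.} Let $F(x,z)$ be the probability of ever visiting $z$ from $x$, let $G$ be the Green function, and put $p=1/G(e,e)$, so that $F=pG$. We write
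\[
\gamma(z)=\gamma(e,z),\qquad F(z)=F(e,z),\qquad K(y,z)=F(y,z)/F(z).
\]
Thus $K$ is the Martin kernel. The player needs at least $1/F(z)$ attempts on average, so the quantity to be found is $\gamma(z)F(z)\ge1$. For a function $h\ge0$, define
\begin{equation}\label{kappa}
\kappa(h):=\inf_\tau\frac{\E\tau}{h(X_0)-\E h(X_\tau)}.
\end{equation}
The infimum is over integrable stopping times for which the denominator is positive, and $\inf\emptyset=\infty$.

Recall that $K(\cdot,X_n)$ converges almost surely to a random harmonic function $K_\infty$, the position of the walk on the Poisson boundary. The walk is \emph{Liouville} if all bounded harmonic functions are constant. Our main result needs no symmetry, moment or entropy assumption.

\begin{theorem}\label{T:main}
For every irreducible transient random walk on a countable group,
\[
\gamma(X_n)F(X_n)\to\kappa(K_\infty)\qquad\text{almost surely.}
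\]
The limit is almost surely finite if the walk is not Liouville, and almost surely infinite if it is Liouville.
\end{theorem}

In particular, on every non-amenable group a typical target can be reached at a bounded cost per unavoidable attempt, however far away it is. This requires watching the walk. If $z$ is $\ell$ steps away, restart times that are independent of the path cost at least $\ell/F(z)$.

The next theorem says when the cost is bounded for all targets. We write $z_n\to\infty$ if $z_n$ leaves every finite set.

\begin{theorem}\label{T:all}
The function $\gamma F$ is bounded if and only if there is no sequence $z_n\to\infty$ with $K(\cdot,z_n)\to1$ pointwise. In that case $\gamma(z_n)F(z_n)\to\kappa(h)$ whenever $z_n\to\infty$ and $K(\cdot,z_n)\to h$ pointwise. In particular, for a finitely supported walk on a non-elementary hyperbolic group, $\gamma F$ extends continuously to the Gromov boundary, with values in $[1,\infty)$ there.
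\end{theorem}

We then find the exact growth of $\gamma$ for two basic classes of Liouville walks. A group of polynomial growth of degree $D$ has a scaling limit, a Carnot group $\GG$ with identity $o$, and there is a natural map $\pi:\Gamma\to\GG$. We normalize volume on $\GG$ so that $\Gamma$ has density one, and let $g$ be the Green function of the limiting Brownian motion. Details are in Section~\ref{S:poly}.

\begin{theorem}\label{T:poly}
Let $\Gamma$ have polynomial growth of degree $D\ge3$ and let $\mu$ have finite support. Assume that $\mu$ is symmetric, or that $\Gamma=\Z^D$ and $\mu$ has mean zero. Then
\[
\gamma(z)\sim\Omega(\pi z)/p\qquad\text{as }z\to\infty,
\]
where $\Omega$ is continuous on $\GG$, positive off $o$ and homogeneous of degree $D$. The set $\cB=\{\xi:\Omega(\xi^{-1})<1\}$ has volume $1$ and is a harmonic ball:
\begin{equation}\label{newton}
\int_{\cB} g(\xi^{-1}\eta)\,d\eta=g(\xi),\qquad \xi\notin\overline{\cB}.
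\end{equation}
Moreover, $\gamma(z)$ is asymptotic to a decreasing function of $F(z)$ if and only if $\Gamma$ is virtually abelian.
\end{theorem}

Hence $\#\{z:\gamma(z)<\lambda\}\sim p\lambda$ on all these groups, which accounts for the constant in \eqref{JP}. The last assertion shows that the rule used in \cite{JP}, to restart on leaving a level set of the Green function, selects the wrong region already on the Heisenberg group.

Finally, let $\mu$ be finitely supported on $\Z^d$, $d\ge2$, with mean $b\ne0$. Put $\varphi(\theta)=\E e^{\theta\cdot X_1}$ and
\[
I(z):=\max\{\theta\cdot z:\varphi(\theta)\le1\},
\]
and for $z\neq0$ let $\theta(z)$ be the maximizer. The function $I\ge0$ vanishes exactly on the ray through $b$. Ney and Spitzer \cite{NS} (see also \cite[Theorem 25.15]{Woess}) proved that
\begin{equation}\label{NS}
F(z)\sim A(z/|z|)\,|z|^{-(d-1)/2}e^{-I(z)}\qquad\text{as }|z|\to\infty,
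\end{equation}
uniformly in the direction, with an explicit positive continuous function $A$. For $\rho\ge0$, let $Q_\rho$ be the law of a Brownian bridge in $\R^{d-1}$ that goes in unit time from $0$ to a point at distance $\rho$. Define
\[
\Phi(\rho):=\inf_{\tau\le1}\frac{\E\tau}{Q_\rho(\tau=1)},
\]
where $\tau$ is a stopping time and the expectation is for Brownian motion.

\begin{theorem}\label{T:drift}
The function $\Phi$ is continuous and positive. For a walk with drift as above, as $|z|\to\infty$,
\[
\gamma(z)F(z)\sim
\begin{cases}
\displaystyle\exp\Bigl(\sum_{m\ge1}\frac1m\E\min\bigl(1,e^{\theta(z)\cdot X_m}\bigr)\Bigr)&\text{if }I(z)\to\infty,\\[3ex]
\Phi\bigl(\sqrt{2I(z)}\bigr)\,|z|/|b|&\text{if $I(z)$ stays bounded.}
\end{cases}
\]
\end{theorem}

So the grade has order $|z|^{(d+1)/2}$ in a parabolic region downstream, and grows exponentially in all other directions. By Remark~\ref{R:strategy}, the following corollary describes optimal play near the starting point.

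\begin{corollary}\label{C:play}
Fix $y\in\Gamma$. If the walk is not Liouville, then almost surely
\[
\gamma(y,X_n)/\gamma(e,X_n)\to\kappa\bigl(K_\infty(y\,\cdot)\bigr)/\kappa(K_\infty).
\]
In the setting of Theorem~\ref{T:drift}, if $|z_n|\to\infty$ and $\theta(z_n)\to\theta\ne0$, then $\gamma(y,z_n)/\gamma(0,z_n)\to e^{-\theta\cdot y}$.
\end{corollary}

Unlike \cite{JP}, we obtain no error terms and do not treat recurrent walks. We also leave open the rate at which $\gamma F$ diverges for general Liouville walks.

Our starting point is that $K(X_m,z)$ is the likelihood ratio of the walk conditioned to end at $z$ against the free walk. A restarting rule is thus a sequential test between the two, and \eqref{kappa} is the value of a testing problem of the kind studied by Lorden \cite{Lorden} for independent observations. In Section~\ref{S:general} we prove two limit theorems for this problem, valid for general chains. They are applied in Sections \ref{S:groups}, \ref{S:poly} and~\ref{S:drift}. The letters $c,C$ denote positive constants that may change from line to line.

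\section{Two general limit theorems}\label{S:general}

In this section the chain is irreducible and transient, and otherwise arbitrary. Take starting points $x_n$, targets $z_n\ne x_n$ and integer time scales $t_n\ge1$. Put
\[
\kappa_n:=\gamma(x_n,z_n)F(x_n,z_n),\qquad h_n(y):=\frac{F(y,z_n)}{F(x_n,z_n)},\qquad Z^n_m:=h_n(X_m).
\]
Under $\P_{x_n}$ the process $Z^n$ is a positive supermartingale started at $1$. We need a condition saying that long attempts can be finished cheaply.

\begin{itemize}
\item[(T)] For every $\eps>0$ there are an integer $N\ge1$ and stopping times $\sigma_n\ge Nt_n$ such that
$\limsup_n\E_{x_n}\bigl[\sigma_n/t_n-N+Z^n_{\sigma_n}\bigr]\le\eps$.
\end{itemize}

One choice of $\sigma_n$ is the first time $jt_n$, $j\ge N$, at which $Z^n\le1$. It gives
\begin{equation}\label{suff}
\E_{x_n}\bigl[\sigma_n/t_n-N+Z^n_{\sigma_n}\bigr]\le\sum_{j\ge N}\E_{x_n}\min(1,Z^n_{jt_n}),
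\end{equation}
because the $j$th term on the right is $\P(Z^n_{jt_n}>1)+\E[Z^n_{jt_n};Z^n_{jt_n}\le1]$.

\begin{theorem}\label{T:A}
Suppose that $x_n=x$ is fixed, $z_n\to\infty$ and $h_n\to h$ pointwise. Define $\kappa(h)$ by \eqref{kappa} with $X_0=x$. Then $\liminf\kappa_n\ge\kappa(h)$. If \textup{(T)} holds with $t_n=1$, then $\kappa_n\to\kappa(h)$ and $\kappa(h)<\infty$.
\end{theorem}

For the second theorem, let $Y$ be a Brownian motion on a connected Lie group $\GG$. By this we mean a continuous process started at the identity $o$, with stationary independent increments $Y_s^{-1}Y_{s'}$. We assume that $Y$ almost surely avoids any given point other than $o$. For functions on $\GG$ we define $\kappa$ by \eqref{kappa} with $Y$ in place of $X$.

\begin{theorem}\label{T:B}
Suppose that $t_n\to\infty$, that \textup{(T)} holds, and that there are maps $\pi_n:\cV\to\GG$ with $\pi_nx_n\to o$ such that the following hold, also along subsequences.
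\begin{itemize}
\item[(A)] If $\pi_ny_n\to\eta$, then under $\P_{y_n}$ the process $Y^n_s:=\pi_nX_{\lfloor t_ns\rfloor}$ converges in law to $\eta Y$, uniformly on compact time intervals.
\item[(B)] There are a metric on $\cV$ and a constant $C_0$ such that all steps have length at most $C_0$, and
\begin{equation}\label{disp}
\P_y\Bigl(\max_{k\le m}\dist(y,X_k)>C_0\sqrt m\Bigr)\le\tfrac14\qquad(y\in\cV,\ m\ge1).
\end{equation}
If $\dist(x_n,y_n)=o(\sqrt{t_n})$, then $\pi_ny_n\to o$.
\item[(C)] $F(x_n,z_n)\to0$. There are a point $\zeta\ne o$ and a continuous function $h$ on $\GG\setminus\{\zeta\}$ such that $h_n(y_n)\to h(\eta)$ whenever $\pi_ny_n\to\eta\ne\zeta$.
\item[(D)] $\liminf_{\eta\to o}\kappa(h(\eta\,\cdot))\ge\kappa(h)$.
\end{itemize}
Then $\kappa_n/t_n\to\kappa(h)$.
\end{theorem}

We first recall the optimal stopping form of the grade; cf.\ \cite{DTW}. Let $T$ be the hitting time of $z$. For $x\ne z$,
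\begin{equation}\label{ratio}
\gamma(x,z)=\inf_{\tau\le T}\frac{\E_x\tau}{\P_x(X_\tau=z)}.
\end{equation}
Indeed, repeating the rule $\tau$ until it succeeds costs exactly this ratio. Conversely, in any strategy the conditional mean length of each attempt is at least the infimum times its conditional chance of success, and we sum over attempts.

Since $F(X_{m\wedge T},z)$ is a bounded martingale, every finite stopping time $\tau\le T$ satisfies
\begin{equation}\label{success}
\P_x(X_\tau=z)=F(x,z)-\E_x[F(X_\tau,z);X_\tau\ne z].
\end{equation}
Taking $\tau=\rho\wedge T$, we see that for any stopping time $\rho$ with finite mean and $\E Z^n_\rho<1$,
\begin{equation}\label{upper}
\kappa_n\le\frac{\E\rho}{1-\E Z^n_\rho}.
\end{equation}
For $\lambda\ge0$, let
\[
v_\lambda(x):=\sup_{\tau\le T}\bigl(\lambda\P_x(X_\tau=z)-\E_x\tau\bigr).
\]
Then $0\le v_\lambda\le\lambda=v_\lambda(z)$. Off $z$, we have $v_\lambda(x)>0$ if and only if $\gamma(x,z)<\lambda$, and conditioning on the first step gives
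\begin{equation}\label{bellman}
v_\lambda=(Pv_\lambda-1)^+.
\end{equation}
Let $\tau_\lambda$ be the first time at which $X_m=z$ or $v_\lambda(X_m)=0$. By \eqref{bellman}, $v_\lambda(X_m)-m$ is a martingale up to time $\tau_\lambda$. Hence $\tau_\lambda$ is integrable and attains the supremum.

The first lemma gives the upper bounds in both theorems.

\begin{lemma}\label{L:upper}
Assume \textup{(T)}. Let $\tau_n$ be finite stopping times such that $(\tau_n/t_n,Z^n_{\tau_n})$ converges in law to $(\tau,Z)$, with $\E Z<1$. Then $\limsup\kappa_n/t_n\le\E\tau/(1-\E Z)$.
\end{lemma}

\begin{proof}
Take $\eps,N,\sigma_n$ as in (T) and put $M=N/\eps$. Let $\rho_n=\tau_n$ if $\tau_n<Nt_n$ and $Z^n_{\tau_n}\le M$, and let $\rho_n=\sigma_n$ otherwise. This is a stopping time, and
\[
\frac{\rho_n}{t_n}\le\frac{\tau_n}{t_n}\wedge N+N\mathbf 1\{Z^n_{\tau_n}>M\}+\Bigl(\frac{\sigma_n}{t_n}-N\Bigr),
\qquad Z^n_{\rho_n}\le Z^n_{\tau_n}\wedge M+Z^n_{\sigma_n}.
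\]
Since $\P(Z^n_{\tau_n}>M)\le1/M$, we get $\limsup\E\rho_n/t_n\le\E\tau+2\eps$ and $\limsup\E Z^n_{\rho_n}\le\E Z+\eps$. Apply \eqref{upper} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Suppose that $\kappa_n<a<\infty$ along a subsequence. By \eqref{ratio} and \eqref{success} there are stopping times $\tau_n\ge1$ with
\[
\E\tau_n+a\E[Z^n_{\tau_n};X_{\tau_n}\ne z_n]\le a.
\]
A stopping time is a choice of ``stop'' or ``go'' for each of countably many finite paths. Along a further subsequence every choice is eventually constant, so $\tau_n$ converges pointwise to a stopping time $\tau$ with $1\le\tau\le\infty$. By Fatou's lemma, $\tau$ is integrable and $\E\tau+a\E h(X_\tau)\le a$. As $\E\tau\ge1$, this gives $\E h(X_\tau)<1$ and $\kappa(h)\le a$. Thus $\liminf\kappa_n\ge\kappa(h)$.

Under (T), Lemma~\ref{L:upper} with $\tau_n$ independent of $n$ gives $\limsup\kappa_n\le\kappa(h)$. Also $\limsup\kappa_n<\infty$, by \eqref{upper} with $\rho=\sigma_n$ and $\eps=1/2$.
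\end{proof}

In Theorem~\ref{T:B} most attempts of an optimal player end in time $o(t_n)$, so her strategy has no useful scaling limit. We get around this with a discrete form of the non-degeneracy estimate for the obstacle problem (see \cite{Caff}). Let $B(x,r)$ denote a closed ball.

\begin{lemma}\label{L:nondeg}
Assume that steps have length at most $C_0$ and that \eqref{disp} holds. If $v_\lambda(x)>0$, $R\ge4C_0$ and $z\notin B(x,R)$, then $v_\lambda(y)\ge(R/8C_0)^2$ for some $y\in B(x,R)$.
\end{lemma}

\begin{proof}
Suppose that $v_\lambda\le m$ on $B(x,r)$, where $r\le R$ and $m\ge1$ is an integer. Start the chain at $y\in B(x,r-C_0\sqrt m-C_0)$. Let $\sigma$ be the minimum of $\tau_\lambda$, $m$ and the exit time from $B(y,C_0\sqrt m)$. The chain stays in $B(x,r)$ up to time $\sigma$, and $v_\lambda(X_\sigma)-\sigma\le0$ if $\sigma=\tau_\lambda$ or $\sigma=m$. Hence
\[
v_\lambda(y)=\E_y[v_\lambda(X_\sigma)-\sigma]\le m/4.
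\]
Let $j\ge0$ be maximal with $4C_02^j\le R$. If $v_\lambda\le4^j$ on $B(x,R)$, we apply this step with $m=4^j,\dots,4$. The radius shrinks by at most $3C_02^j$ in total, so $v_\lambda\le1$ on $B(x,C_0)$. Then $v_\lambda(x)=0$ by \eqref{bellman}, a contradiction. Finally, $4^j\ge(R/8C_0)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
For the \textbf{upper bound}, let $\tau$ be an integrable stopping time of $Y$ with $\E h(Y_\tau)<1$. Round it up to a fine grid, truncate it, and approximate the decision at each grid time by a set of paths whose boundary is null. This exhibits $\tau$ as a limit in probability of stopping rules that are almost surely continuous in the path. Applying these rules to $Y^n$ and using a diagonal argument, we obtain stopping times $\tau_n$ with $(Y^n,\tau_n/t_n)\to(Y,\tau)$ in law. Since $Y$ avoids $\zeta$, (C) gives $Z^n_{\tau_n}\to h(Y_\tau)$ jointly with this. Lemma~\ref{L:upper} yields $\limsup\kappa_n/t_n\le\kappa(h)$.

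For the \textbf{lower bound}, suppose that $\kappa_n<at_n$ along a subsequence, where $a<\kappa(h)$. Let $v^n$ be the function $v_\lambda$ for the target $z_n$ and $\lambda=at_n/F(x_n,z_n)$. Then $v^n(x_n)>0$. By (D), there is a compact neighbourhood $U\not\ni\zeta$ of $o$ such that $\kappa(h(\eta\,\cdot))>a$ for all $\eta\in U$. By (B), there is $\delta>0$ such that $\pi_n$ maps $B(x_n,\delta\sqrt{t_n})$ into $U$ for large $n$. By (C), the $h_n$ are uniformly bounded on these balls while $h_n(z_n)\to\infty$, so $z_n$ lies outside them. Lemma~\ref{L:nondeg} now provides $y_n$ with $\pi_ny_n\in U$ and $v^n(y_n)\ge ct_n$. We may assume that $\pi_ny_n\to\eta\in U$.

Let $\tau_n$ be the optimal time from $y_n$. By \eqref{success},
\[
c\le ah_n(y_n)-a\E_{y_n}[h_n(X_{\tau_n});X_{\tau_n}\ne z_n]-\E_{y_n}\tau_n/t_n.
\]
So $\tau_n/t_n$ is tight, and we may assume that $(Y^n,\tau_n/t_n)\to(\eta Y,\tau)$ in law. We have $\P_{y_n}(X_{\tau_n}=z_n)\le h_n(y_n)F(x_n,z_n)\to0$. Thus (C) and Fatou's lemma give
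\begin{equation}\label{limit}
c\le ah(\eta)-a\E h(\eta Y_\tau)-\E\tau.
\end{equation}
The variable $\tau$ is a randomized stopping time, as in \cite{BC}. Indeed, (A) holds for all convergent sequences of starting points, so the Markov property passes to the limit: the increments of $Y$ after time $s$ are independent of $(Y|_{[0,s]},\tau\wedge s)$. Hence the increasing process $\P(\tau<s\mid Y)$ is adapted. The first time $\tau^u$ at which it exceeds $u$ is a stopping time of $Y$, and the law of $(Y,\tau)$ is the average over $u\in(0,1)$ of the laws of $(Y,\tau^u)$. So \eqref{limit} holds for some $\tau^u$. This gives $\kappa(h(\eta\,\cdot))<a$, contrary to the choice of $U$.
\end{proof}

\section{Arbitrary groups: Proof of Theorems \ref{T:main} and \ref{T:all}}\label{S:groups}

We use the following facts from Martin boundary theory; see \cite{Dynkin} or \cite[Section 24]{Woess}. Under every $\P_y$ the pointwise limit $K_\infty=\lim K(\cdot,X_n)$ exists almost surely. Its law $\nu_y$ satisfies $\nu_y(dh)=h(y)\,\nu_e(dh)$. The bounded harmonic functions are exactly the functions $y\mapsto\int\psi\,d\nu_y$ with $\psi$ bounded. Also, $F(y,e)\le K(y,z)\le1/F(e,y)$ for all $y,z$.

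We also need the classical maximal inequality. If $\alpha$ is a finite measure on $\Gamma$ and $\alpha G(z)=\sum_y\alpha(y)G(y,z)$, then
\begin{equation}\label{max}
\P\Bigl(\sup_{n\ge0}\frac{\alpha G(X_n)}{G(e,X_n)}>s\Bigr)\le\frac{\alpha(\Gamma)}s.
\end{equation}
To see this, let $S$ be a finite set on which $\alpha G>sG(e,\cdot)$, and let $q(z)$ be the probability of never returning to $S$ from $z$. Decomposing at the last visit gives $\P_y(\text{hit }S)=\sum_{z\in S}G(y,z)q(z)$. Hence $s\P(\text{hit }S)\le\sum_y\alpha(y)\P_y(\text{hit }S)\le\alpha(\Gamma)$.

The key step is a lower bound on the Martin kernel between two points of one path, uniform in the later point. Its proof follows the pattern of Breiman's proof of the Shannon--McMillan--Breiman theorem \cite{Breiman}. The inequality \eqref{max} is used in a related way in \cite{BHM}.

\begin{lemma}\label{L:growth}
If the walk is not Liouville, then almost surely
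\[
\liminf_{m\to\infty}\frac1m\inf_{\ell\ge m}\log K(X_m,X_\ell)>0.
\]
\end{lemma}

\begin{proof}
Let $f_k=\log K(X_1,X_k)$ for $k\ge1$, and $f=\lim f_k=\log K_\infty(X_1)$. Then
\[
\E\exp(-f)=\sum_y\mu(y)\int h(y)^{-1}\,\nu_y(dh)=1.
\]
If $f=0$ almost surely, then $\nu_y=\nu_e$ for all $y$ in the support of $\mu$. Every bounded harmonic function $u$ then has $u(y)=u(e)$ for such $y$. Applied to the left translates of $u$, this shows that $u$ is constant, which we have excluded. So Jensen's inequality is strict, and $\E f\in(0,\infty]$.

Put $\underline f_L=\inf_{k\ge L}f_k$. Conditioning on $X_1$ and applying \eqref{max} to the walk started there, we get $\P(\underline f_1<-s)\le\exp(-s)$. Hence the negative part $\underline f_1^{\,-}$ is integrable. Since $\underline f_L\uparrow f$, we can fix $L$ with $\E\underline f_L>0$.

Let $\vartheta$ be the shift on the increments of the walk. By left invariance, for $\ell\ge m$,
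\[
\log K(X_m,X_\ell)=\sum_{i=0}^{m-1}\log\frac{G(X_{i+1},X_\ell)}{G(X_i,X_\ell)}=\sum_{i=0}^{m-1}f_{\ell-i}\circ\vartheta^i.
\]
For $m\ge L$ this is at least
\[
\sum_{i=0}^{m-L}\underline f_L\circ\vartheta^i-\sum_{i=m-L+1}^{m-1}\underline f_1^{\,-}\circ\vartheta^i,
\]
which does not depend on $\ell$. Divided by $m$, it tends to $\E\underline f_L$ by the ergodic theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By transience, $X_n\to\infty$. If the walk is Liouville, then all $\nu_y$ coincide and $K_\infty=1$. Since $\kappa(1)=\infty$, the first part of Theorem~\ref{T:A} gives the result.

Now assume that the walk is not Liouville. By Theorem~\ref{T:A} it suffices to show that almost every path, used as the sequence of targets, satisfies (T) with $t_n=1$. For a fixed target $z$ and $N\ge2$, let
\[
\sigma:=\min\{m\ge N:K(X_m,z)<m^2\}.
\]
Since $\E K(X_m,z)\le1$, Markov's inequality gives
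\begin{equation}\label{time}
\E(\sigma-N)\le\sum_{m\ge N}m^{-2}\le2/N.
\end{equation}
It remains to bound $\Lambda_N(z):=\E K(X_\sigma,z)$. For this we use a stopping time that does not depend on the target:
\[
\beta_N:=\min\{\ell\ge N:K(X_m,X_\ell)<m^2\text{ for some }m\in[N,\ell]\}.
\]
Let $\alpha_N(y)=\P(\beta_N<\infty,X_{\beta_N}=y)$. By Lemma~\ref{L:growth}, $\alpha_N(\Gamma)\to0$ as $N\to\infty$. If $\ell\ge\sigma$ and $X_\ell=z$, then $K(X_\sigma,X_\ell)<\sigma^2$, so $\ell\ge\beta_N$. By the strong Markov property at $\sigma$ and at $\beta_N$,
\begin{align*}
G(e,z)\Lambda_N(z)=\E G(X_\sigma,z)&=\E\#\{\ell\ge\sigma:X_\ell=z\}\\
&\le\E\#\{\ell\ge\beta_N:X_\ell=z\}=\alpha_NG(z).
\end{align*}
This holds for every $z$. Therefore \eqref{max} gives, for each $\eps>0$,
\[
\P\Bigl(\sup_n\Lambda_N(X_n)>\eps\Bigr)\le\alpha_N(\Gamma)/\eps\to0\qquad(N\to\infty).
\]
So almost surely, for each rational $\eps>0$ there are infinitely many $N$ with $\sup_n\Lambda_N(X_n)\le\eps$. Together with \eqref{time}, this is (T).
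\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
If $z_n\to\infty$ and $K(\cdot,z_n)\to1$, then $\gamma(z_n)F(z_n)\to\infty$ by Theorem~\ref{T:A}.

Suppose there is no such sequence. By transience no $K(\cdot,z)$ is constant. So the pointwise closure $\mathcal K$ of these functions is a compact set of non-constant positive superharmonic functions with $h(e)=1$. The maps $h\mapsto\E\sqrt{h(X_m)}$ are continuous on $\mathcal K$, because the integrands are bounded in $L^2$. They are non-increasing in $m$. As $\E h(X_m)\le1$, the value is $1$ only if $h(X_m)=1$ almost surely, and by irreducibility this fails for some $m$. By compactness, there are $m_0$ and $r<1$ with $\E\sqrt{h(X_{m_0})}\le r$ on all of $\mathcal K$.

Since $K(xy,z)=K(x,z)K(y,x^{-1}z)$, the Markov property gives
\[
\E\min(1,K(X_m,z))\le\E\sqrt{K(X_m,z)}\le r^{\lfloor m/m_0\rfloor}\qquad\text{for all }z.
\]
By \eqref{suff}, (T) holds with $t_n=1$, uniformly in the target. Now \eqref{upper} shows that $\gamma F$ is bounded, and Theorem~\ref{T:A} gives the limit.

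For a finitely supported walk on a non-elementary hyperbolic group, Ancona's theorem (\cite{Ancona}, \cite[Section 27]{Woess}) identifies the Martin compactification with the hyperbolic compactification. A boundary point with kernel $1$ would be fixed by $\Gamma$, and there is no such point. Thus $\gamma F$ has a limit in $[1,\infty)$ along every sequence converging to a boundary point, which is the stated continuity.
\end{proof}

\begin{remark}
For a symmetric walk on an amenable group, Northshield \cite{North} showed that the Martin boundary has a fixed point. Its kernel is multiplicative and superharmonic, hence equal to $1$ by symmetry. So for symmetric non-Liouville walks on amenable groups, such as simple random walk on the lamplighter group over $\Z^3$, the function $\gamma F$ is unbounded although it has a finite limit along almost every path.
\end{remark}

\section{Polynomial growth: Proof of Theorem \ref{T:poly}}\label{S:poly}

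We first collect known facts. By Gromov's theorem \cite{Gromov}, $\Gamma$ has a torsion-free nilpotent normal subgroup $\Gamma_0$ of finite index. It is a lattice in a simply connected nilpotent Lie group. A splitting of the lower central series defines dilations $\delta_r$ of that group. The Carnot group $\GG$ is the same manifold with the product $\lim_{r\to\infty}\delta_{1/r}(\delta_r\xi\cdot\delta_r\eta)$, where the limit is locally uniform. Its homogeneous dimension is $D$.

Fix coset representatives $s$, including $e$, and put $\pi(xs)=x$ for $x\in\Gamma_0$. Let $\pi_t=\delta_{1/\sqrt t}\circ\pi$. We normalize Haar measure as the limit of $t^{-D/2}$ times the image of counting measure under $\pi_t$. On $\Gamma$ we use a word metric. If $t\to\infty$, $\pi_tx\to\xi$ and $\pi_ty\to\eta$, then all limit points of $\dist(x,y)/\sqrt t$ are comparable to $\|\xi^{-1}\eta\|$, where $\|\cdot\|$ is a homogeneous norm \cite{Guiv}.

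Let $\mu$ be symmetric. By \cite[Theorem 2.3]{IKN}, the process $\pi_tX_{\lfloor ts\rfloor}$ started at a coset representative converges in law to a Brownian motion $Y$ on $\GG$. Its generator is $\cL=\frac12\sum_iV_i^2$, where the $V_i$ form a basis of the first layer of the Lie algebra. Translating by $\Gamma_0$ gives (A), and (B) follows from tightness and the comparison of distances.

The Green function $g$ of $Y$ is smooth and positive off $o$ and homogeneous of degree $2-D$. It satisfies $g(\xi^{-1})=g(\xi)$, and $-\cL g$ is the unit mass at $o$ \cite[Chapter 5]{BLU}. As $g$ is infinite at its pole, $Y$ avoids points.

Hebisch and Saloff-Coste \cite{HSC} proved that
\begin{equation}\label{gauss}
\P_x(X_m=y)\le Cm^{-D/2}\exp\bigl(-\dist(x,y)^2/Cm\bigr),
\end{equation}
so $G(x,y)\le C(1+\dist(x,y))^{2-D}$. They also proved the Harnack inequality, and hence H\"older continuity of harmonic functions at every scale. These facts imply
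\begin{equation}\label{green}
t^{D/2-1}G(x,y)\to g(\xi^{-1}\eta)\qquad\text{if }\pi_tx\to\xi,\ \pi_ty\to\eta\ne\xi.
\end{equation}
Indeed, (A) and \eqref{gauss} give convergence of the expected occupation measures, which is \eqref{green} integrated against test functions of $\eta$. H\"older continuity in $y$ makes it pointwise. For mean zero walks on $\Z^D$, conditions (A) and (B), the bound \eqref{gauss} and the limit \eqref{green} are classical \cite{Spitzer,Woess}. Symmetry is not used again.

For $\zeta\ne o$, define
\[
g_\zeta(\xi):=g(\xi^{-1}\zeta),\qquad\Omega(\zeta):=\kappa(g_\zeta),
\]
and put $\Omega(o)=0$. Brownian scaling gives $\Omega(\delta_r\zeta)=r^D\Omega(\zeta)$. The choice $\tau=1$ shows that $\Omega$ is finite.

\begin{lemma}\label{L:cont}
The function $\Omega$ is continuous, and positive off $o$.
\end{lemma}

\begin{proof}
Let $\zeta,\zeta'$ lie in a compact set not containing $o$, and let $M>1$ exceed the maximum of $g$ on that set. Let $\sigma$ be the hitting time of $\{g_\zeta\ge M\}$. If $\zeta^{-1}\zeta'$ is close enough to $o$, depending only on $M$, then $g_\zeta(\zeta')>M$, and $g_{\zeta'}\le M+1$ on $\{g_\zeta=M\}$.

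Let $\tau$ be integrable and $q=\P(\sigma\le\tau)$. Since $g_{\zeta'}(Y_{s\wedge\sigma})$ is a bounded martingale,
\begin{equation}\label{gain}
g_{\zeta'}(o)-\E g_{\zeta'}(Y_\tau)\le\E[g_{\zeta'}(Y_\sigma);\sigma\le\tau]\le(M+1)q.
\end{equation}
Let $\tau'=\tau$ if $\tau<\sigma$, and otherwise let $\tau'$ be the first time after $\sigma$ at which $g_\zeta(Y)=1$. Then $g_\zeta(o)-\E g_\zeta(Y_{\tau'})=(M-1)q$. Also $\E\tau'\le\E\tau+Cq$, where $C$ bounds the mean exit time from $\{g>1\}$ and does not depend on $M$. Therefore
\[
\Omega(\zeta)\le\frac{(M+1)\Omega(\zeta')+C}{M-1}.
\]
Exchanging $\zeta$ and $\zeta'$ and letting $M\to\infty$ proves continuity off $o$. Continuity at $o$ follows from homogeneity.

Take a smooth compactly supported $\psi\ge0$ with $\psi(o)=0$ and $\psi=1$ on $\{g_\zeta=M\}$. Dynkin's formula gives $q\le\E\psi(Y_{\tau\wedge\sigma})\le\|\cL\psi\|_\infty\E\tau$. With \eqref{gain} for $\zeta'=\zeta$, this shows that $\Omega(\zeta)>0$.
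\end{proof}

\subsection*{The asymptotics}
Suppose that $\pi_{t_n}x_n\to o$ and $\pi_{t_n}z_n\to\zeta\ne o$. By \eqref{green}, (C) holds with $h=g_\zeta/g(\zeta)$. Since $\kappa(h(\eta\,\cdot))=g(\zeta)\Omega(\eta^{-1}\zeta)$, Lemma~\ref{L:cont} gives (D). Condition (T) holds with $\sigma_n=Nt_n$, because by \eqref{gauss} and \eqref{green},
\[
\E Z^n_{Nt_n}=\frac1{G(x_n,z_n)}\sum_{m\ge Nt_n}\P_{x_n}(X_m=z_n)\le CN^{1-D/2}.
\]
Theorem~\ref{T:B} gives $\kappa_n/t_n\to g(\zeta)\Omega(\zeta)$, and $F(x_n,z_n)\sim pt_n^{1-D/2}g(\zeta)$. The same argument applies to the maps $\xi^{-1}\pi_t$ for any $\xi\in\GG$. Hence
\begin{equation}\label{scaled}
pt^{-D/2}\gamma(x,z)\to\Omega(\xi^{-1}\zeta)\qquad\text{if }\pi_tx\to\xi,\ \pi_tz\to\zeta\ne\xi.
\end{equation}
Taking $t=\lceil\|\pi z\|^2\rceil$ and passing to subsequences, we conclude that $p\gamma(e,z)\sim\Omega(\pi z)$ and $p\gamma(z,e)\sim\Omega((\pi z)^{-1})$ as $z\to\infty$.

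\subsection*{The harmonic ball}
Take the target $e$ and $\lambda=t^{D/2}/p$. The function $v_\lambda$ has finite support. Put $u=Pv_\lambda-v_\lambda$ off $e$, and $u(e)=0$. By \eqref{bellman}, $0\le u\le1$. Off $e$, we have $u(y)=1$ if $v_\lambda(y)>0$, and $u(y)=0$ if $v_\lambda$ vanishes at $y$ and at all states one step from $y$. By the asymptotics just proved, $\pi_t$ maps the support of $u$ into a fixed compact set, and
\[
u(y)\to\mathbf 1_{\cB}(\eta)\qquad\text{if }\pi_ty\to\eta,\quad \Omega(\eta^{-1})\notin\{0,1\}.
\]
The excluded set is null by homogeneity, so $t^{-D/2}\sum u\to|\cB|$. On the other hand, $P$ is doubly stochastic, so $\sum u=\lambda-Pv_\lambda(e)$. From its definition, $v_\lambda(y)/\lambda\to F(y,e)$ for each $y$. Thus $\sum u\sim p\lambda=t^{D/2}$, and $|\cB|=1$.

Since $v_\lambda$ has finite support,
\[
v_\lambda(x)=\Bigl(\sum u\Bigr)G(x,e)-\sum_yG(x,y)u(y).
\]
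By \eqref{green} and the upper bound on $G$, if $\pi_tx\to\xi\ne o$ then
\begin{equation}\label{Vlimit}
\frac{v_\lambda(x)}t\to\bar v(\xi):=g(\xi)-\int_{\cB} g(\xi^{-1}\eta)\,d\eta.
\end{equation}
For $\xi\notin\overline{\cB}$ the left side is eventually zero. This proves \eqref{newton}.

\subsection*{Level sets of the Green function}
If $\Gamma$ is virtually abelian, then $Y$ is a standard Brownian motion on $\R^D$ in suitable coordinates. By rotation invariance, $\Omega$ is a constant times $g^{-D/(D-2)}$, so $\gamma\sim cF^{-D/(D-2)}$.

Conversely, suppose that $\gamma$ is asymptotic to a decreasing function of $F$. By \eqref{green} and \eqref{scaled}, $g(\zeta)<g(\zeta')$ implies $\Omega(\zeta)\ge\Omega(\zeta')$. Continuity and homogeneity then give a constant $c_1>0$ such that
\[
\{\xi:\Omega(\xi^{-1})<s\}=\{g>c_1s^{2/D-1}\}\qquad(s>0).
\]
The map $\ell\mapsto v_\ell(x)$ is a supremum of affine functions and vanishes at $0$. As $\tau_\ell$ is optimal, $q_\ell(x):=\P_x(X_{\tau_\ell}=e)$ is a subgradient. Hence $v_\lambda(x)=\lambda\int_0^1q_{s\lambda}(x)\,ds$.

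Let $\pi_tx\to\xi\ne o$. If $g(\xi)<c_1s^{2/D-1}$, then $q_{s\lambda}(x)=0$ eventually. If $g(\xi)>c_1s^{2/D-1}$, then an unsuccessful attempt ends at a point whose image under $\pi_t$ is within $o(1)$ of $\{g=c_1s^{2/D-1}\}$. In that case \eqref{success} and \eqref{green} give $t^{D/2-1}q_{s\lambda}(x)\to p\,(g(\xi)-c_1s^{2/D-1})$. Since $q_\ell(x)\le F(x,e)$, dominated convergence yields
\[
\bar v(\xi)=\int_0^1\bigl(g(\xi)-c_1s^{2/D-1}\bigr)^+ds=:f(g(\xi)),
\]
where $f$ is smooth on $(c_1,\infty)$. By \eqref{Vlimit}, $\cL\bar v=1$ on $\cB\setminus\{o\}$, that is,
\begin{equation}\label{variance}
\tfrac12f''(g)\sum_i(V_ig)^2=1\qquad\text{on }\cB\setminus\{o\}.
\end{equation}
Suppose that $\GG$ is not abelian. The automorphism that multiplies the $j$th layer by $(-1)^j$ preserves $\cL$ and Haar measure, and hence $g$. It fixes $\xi=\exp W$ for $W$ in the second layer, and it reverses each $V_i$. Thus $g(\xi\exp sV_i)=g(\xi\exp(-sV_i))$, and $V_ig(\xi)=0$ for all $i$. For small $W\ne0$ this contradicts \eqref{variance}. So $\GG$ is abelian, and therefore so is $\Gamma_0$. \qed

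\begin{remark}
Equation \eqref{variance} says that the local variance of $g$ is a function of $g$. So the condition that makes the bounds of \cite{JP} match is also necessary, in the limit, for their restarting region to be the right one.
\end{remark}

\begin{remark}
For symmetric walks, \eqref{bellman} identifies $v_\lambda$ with the odometer of the divisible sandpile of Levine and Peres \cite{LP}, with all mass started at the target. For harmonic balls on Riemannian manifolds see \cite{GR}. The corresponding shape for walks with drift was studied by Lucas \cite{Lucas}, with the parabolic scaling used in the next section.
\end{remark}

\section{Walks with drift: Proof of Theorem \ref{T:drift}}\label{S:drift}

By irreducibility, $\log\varphi$ has a positive definite Hessian and $\{\varphi\le1\}$ is compact. Since $b\ne0$, we have $\min\varphi<1$, and $\{\varphi=1\}$ is a smooth surface of positive curvature. Hence $I$ is convex and smooth off $0$, with $\nabla I(z)=\theta(z)$, and $\nabla\varphi(\theta(z))$ is a positive multiple of $z$.

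For $\theta\ne0$ with $\varphi(\theta)=1$, write $\kappa_\theta$ for $\kappa(h)$ with $h(y)=e^{\theta\cdot y}$. The next lemma identifies $1/\kappa_\theta$ as one of the $L$-numbers of Lorden \cite{Lorden}; we include a proof.

\begin{lemma}\label{L:lorden}
With $Z_m=e^{\theta\cdot X_m}$, we have $\kappa_\theta=\exp\bigl(\sum_{m\ge1}m^{-1}\E\min(1,Z_m)\bigr)$. This is continuous in $\theta\ne0$, and $\kappa_\theta\sim1/|\theta\cdot b|$ as $\theta\to0$.
\end{lemma}

\begin{proof}
By Jensen's inequality $\theta\cdot b<0$. So $\tau_-=\min\{m:Z_m<1\}$ is integrable and $1\le\kappa_\theta<\infty$. Let $U(a)=\inf_\tau\E(\tau+aZ_\tau)$. Then $U(a)=\min\{a,1+\E U(aZ_1)\}$, and $U(a)<a$ exactly when $a>\kappa_\theta$. For such $a$, the process $U(aZ_m)+m$ is a non-negative martingale up to $\rho_a=\min\{m:aZ_m\le\kappa_\theta\}$. Hence $\E(\rho_a+aZ_{\rho_a})\le U(a)<a$. As $a\downarrow\kappa_\theta$ we have $\rho_a\downarrow\tau_-$, and Fatou's lemma gives $\E(\tau_-+\kappa_\theta Z_{\tau_-})\le\kappa_\theta$. Thus
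\[
\kappa_\theta=\E\tau_-/(1-\E Z_{\tau_-}).
\]
The formula now follows from the Spitzer--Baxter identities \cite[XII.7, XVIII.3]{Feller}:
\[
\E\tau_-=\exp\sum_{m\ge1}\frac{\P(Z_m\ge1)}m,\qquad
1-\E Z_{\tau_-}=\exp\Bigl(-\sum_{m\ge1}\frac{\E[Z_m;Z_m<1]}m\Bigr).
\]
Continuity holds because $\E\min(1,Z_m)\le\varphi(\theta/2)^m$ and $\varphi(\theta/2)<1$. Finally, $|\theta\cdot X_{\tau_-}|\le C|\theta|$. So as $\theta\to0$, Wald's identity gives $1-\E Z_{\tau_-}\sim\E|\theta\cdot X_{\tau_-}|=|\theta\cdot b|\E\tau_-$.
\end{proof}

The next lemma will give (T).

\begin{lemma}\label{L:tail}
There are $c,C>0$ such that, for all $z\ne0$ and $m\ge0$,
\[
\E\min(1,K(X_m,z))\le Ce^{-c|\theta(z)|^2m}.
\]
For $m\ge C|z|$, the left side is at most $Ce^{-cm}$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(z)$. Since $I(z-y)\ge\theta\cdot(z-y)$, \eqref{NS} gives $K(y,z)\le Ce^{\theta\cdot y}$ for $|y|\le|z|/2$. The function $\log\varphi$ is uniformly convex on $\{\varphi\le1\}$ and vanishes at $0$ and $\theta$. So for a small constant $c'$ and $m\le c'|z|$,
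\[
\E\sqrt{K(X_m,z)}\le C\varphi(\theta/2)^m\le Ce^{-c|\theta|^2m}.
\]
Let $\theta_*$ minimize $\varphi$. Then $\P(X_\ell=z)\le\varphi(\theta_*)^\ell e^{-\theta_*\cdot z}$, and $G(0,z)\ge e^{-C|z|}$. So for a large constant $C'$ and $m\ge C'|z|$,
\[
\E K(X_m,z)=\frac1{G(0,z)}\sum_{\ell\ge m}\P(X_\ell=z)\le Ce^{-cm}.
\]
In the remaining range we use that $\E\min(1,K(X_m,z))$ is non-increasing in $m$, and reduce $c$. As $\theta$ is bounded, both claims follow.
\end{proof}

Put $k=d-1$. Choose linear coordinates $y=(s,w)\in\R\times\R^k$ in which $b=(1,0)$ and the $w$-component of a step has identity covariance. In the dual coordinates $\theta=(\alpha,\beta)$, the surface $\varphi=1$ is given near $0$ by $\alpha=-\frac12|\beta|^2+O(|\beta|^3)$. Therefore, for $s>0$ and small $r=w/s$,
\begin{equation}\label{expand}
\begin{gathered}
I(s,w)=sJ(r),\qquad J(r)=\tfrac12|r|^2+O(|r|^3),\\
\theta(s,w)=\bigl(-\tfrac12|r|^2+O(|r|^3),\ r+O(|r|^2)\bigr),
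\end{gathered}
\end{equation}
where $J$ is smooth.

We shall use Theorem~\ref{T:B} with $x_n=0$, $\GG=\R\times\R^k$, $\pi_n(s,w)=(s/t_n,w/\sqrt{t_n})$ and $Y_s=(s,W_s)$, where $W$ is a standard Brownian motion in $\R^k$. This $Y$ avoids points because $k\ge1$. Donsker's theorem and the law of large numbers give (A). Kolmogorov's inequality gives (B) for the metric $|s-s'|^{1/2}+|w-w'|$.

Let $z_n=(s_n,w_n)\to\infty$ and $\theta_n=\theta(z_n)$. By \eqref{NS}, $F(z_n)\to0$. After passing to subsequences, there are three cases.

\subsection*{Case 1: $\theta_n\to\theta\ne0$}
Here $I(z_n)\to\infty$. By \eqref{NS}, $K(y,z_n)\to e^{\theta\cdot y}$ for each $y$. Lemma~\ref{L:tail} and \eqref{suff} give (T) with $t_n=1$. By Theorem~\ref{T:A} and Lemma~\ref{L:lorden}, $\kappa_n\sim\kappa_\theta\sim\kappa_{\theta_n}$, as required.

\subsection*{Case 2: $\theta_n\to0$ and $I(z_n)\to\infty$}
Now $s_n\to\infty$ and $r_n=w_n/s_n\to0$. Take $t_n=\lceil|r_n|^{-2}\rceil$. By \eqref{expand}, $I(z_n)\sim s_n/2t_n$, so $t_n=o(s_n)$. We may assume that $r_n/|r_n|$ converges to a unit vector $u$.

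Let $\pi_ny_n$ converge to $(s,w)$. The second derivative of $I$ at a point $(s',s'r)$ in the direction $(s'',w'')$ is the Hessian form of $J$ at $r$, evaluated at $w''-s''r$ and divided by $s'$. On the segment from $z_n$ to $z_n-y_n$ we have $s'\sim s_n$ and $r=O(t_n^{-1/2})$. So the second derivative in the direction $y_n$ is $O(t_n/s_n)$, and
\[
I(z_n)-I(z_n-y_n)=\theta_n\cdot y_n+o(1)\to u\cdot w-s/2.
\]
As $|y_n|=o(|z_n|)$, \eqref{NS} gives (C) with $h(s,w)=e^{u\cdot w-s/2}$ and any $\zeta\neq o$.

For integrable $\tau$ we have $1-\E h(Y_\tau)\le-\E\log h(Y_\tau)=\E\tau/2$. The time at which $\log h(Y)$ hits $-\eps$ gives the ratio $2\eps/(1-e^{-\eps})$ in \eqref{kappa}. Hence $\kappa(h)=2$ and $\kappa(h(\eta+\cdot))=2/h(\eta)$, which gives (D). Since $|\theta_n|^2t_n\ge c$, Lemma~\ref{L:tail} and \eqref{suff} give (T). By Theorem~\ref{T:B}, \eqref{expand} and Lemma~\ref{L:lorden},
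\[
\kappa_n\sim2t_n\sim1/|\theta_n\cdot b|\sim\kappa_{\theta_n}.
\]

\subsection*{Case 3: $I(z_n)$ is bounded}
Then $z_n/|z_n|\to b/|b|$, so $s_n\sim|z_n|/|b|$. By \eqref{expand} we may assume that $w_n/\sqrt{s_n}\to w_0$, and then $I(z_n)\to|w_0|^2/2$. Take $t_n=\lceil s_n\rceil$ and $\zeta=(1,w_0)$. The second bound in Lemma~\ref{L:tail} and \eqref{suff} give (T). Let
\[
H(s,w)=s^{-k/2}e^{-|w|^2/2s}\quad(s>0),\qquad H(s,w)=0\quad(s\le0).
\]

We claim that (C) holds with $h(\eta)=H(\zeta-\eta)/H(\zeta)$. Let $\pi_ny_n\to(s,w)\ne\zeta$ and $y_n'=z_n-y_n$. If $s<1$, the claim follows from \eqref{NS} and \eqref{expand}. If $s>1$, the direction of $y_n'$ stays away from that of $b$, so $I(y_n')\ge ct_n$ and $h_n(y_n)\to0$. If $s=1$, then $|y'_n|=o(t_n)$ and the $w$-component of $y_n'$ has order $\sqrt{t_n}$. By \eqref{expand} and homogeneity, $I(y)\ge c|w(y)|^2/|y|$ for all $y\ne0$. Hence
\[
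h_n(y_n)\le C\bigl(t_n/|y_n'|\bigr)^{k/2}\exp\bigl(-ct_n/|y'_n|\bigr)\to0,
\]
and the claim is proved.

For $s<1$, $h(Y_s)$ is the density of the Brownian bridge to $w_0$ on the $\sigma$-field of time $s$, and $h(Y_s)=0$ for $s\ge1$. So in \eqref{kappa} we may restrict to $\tau\le1$, and then $1-\E h(Y_\tau)=Q_{|w_0|}(\tau=1)$. Thus $\kappa(h)=\Phi(|w_0|)$.

It remains to verify (D) and the properties of $\Phi$. For $0<\sigma<s$, put
\begin{align*}
R(s,w)&=\sup_\tau\frac{H(s,w)-\E H(s-\tau,w-W_\tau)}{\E\tau},\\
R_\sigma(s,w)&=\sup_\tau\frac{\E[H(s-\sigma,w-W_\sigma);\tau>\sigma]}{\E(\tau\wedge\sigma)}.
\end{align*}
Then $\kappa(h(\eta+\cdot))=H(\zeta)/R(\zeta-\eta)$ and $\Phi(|w|)=H(1,w)/R(1,w)$. So it suffices to show that $R$ is positive, finite and continuous. Positivity follows by taking $\tau=s$.

By optional stopping at $\tau\wedge\sigma$, the first numerator is at most the second, so $R\le R_\sigma$. Given $\tau$, let $\tau'=\tau$ if $\tau\le\sigma$, and $\tau'=s$ otherwise. The first numerator for $\tau'$ equals the second for $\tau$, and $\E\tau'\le(s/\sigma)\E(\tau\wedge\sigma)$. Hence
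\[
(\sigma/s)R_\sigma\le R\le R_\sigma.
\]
We have $\P(\tau>\sigma)\le\E(\tau\wedge\sigma)/\sigma$, and $H$ is bounded and uniformly continuous on $[\delta,\infty)\times\R^k$ for each $\delta>0$. So $R_\sigma$ is finite and continuous on $\{s>\sigma\}$. Taking $\sigma$ close to $s$ shows that $R$ is finite and continuous.

Theorem~\ref{T:B} now gives $\kappa_n\sim t_n\Phi(|w_0|)\sim\Phi\bigl(\sqrt{2I(z_n)}\bigr)|z_n|/|b|$. \qed

\begin{proof}[Proof of Corollary~\ref{C:play}]
The conclusion of Theorem~\ref{T:main} is a shift-invariant event, so by irreducibility it holds from every starting point. Apply it to the walk $y^{-1}X_n$, whose limiting kernel is $K_\infty(y\,\cdot)/K_\infty(y)$. Since $\gamma(y,X_n)=\gamma(y^{-1}X_n)$ and $\kappa(ch)=\kappa(h)/c$, we get $\gamma(y,X_n)F(X_n)\to\kappa(K_\infty(y\,\cdot))$. This gives the first claim. For the second, apply Case~1 to $z_n$ and to $z_n-y$.
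\end{proof}

\end{document}
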